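\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[A short proof of a Hardy inequality]
{A short proof of the Hardy inequality in Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

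\begin{abstract}
Ihnatsyeva and V\"ah\"akangas established a Hardy inequality for
Triebel--Lizorkin functions that vanish on an Ahlfors $d$-regular subset of
$\R^n$, $n-1<d<n$. We derive their theorem, for the full range of parameters,
from an elementary pointwise estimate. Beyond calculus and basic measure
theory, the proof uses only the Hardy--Littlewood maximal theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the Hardy inequality
\begin{equation}\label{hardy}
\bigg(\int_{\R^n}\frac{|f(x)|^p}{\dist(x,S)^{sp}}\,dx\bigg)^{1/p}
\le c\,\|f\|_{F^s_{pq}(\R^n)},
\end{equation}
where $S\subset\R^n$ is a $d$-set, $n-1<d<n$, and $f$ has zero trace on $S$.
The main theorem of Ihnatsyeva and V\"ah\"akangas \cite{IV} asserts that it
holds whenever $1<p<\infty$, $1\le q\le\infty$ and $s>(n-d)/p$. There is no
upper bound on $s$, and nothing is assumed about the traces of the derivatives
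of $f$.

First order Hardy inequalities can be obtained by estimating
$|f(x)|/\dist(x,S)$ pointwise by a maximal function. This method is due to
Haj{\l}asz \cite{Haj} and Kinnunen and Martio \cite{KM}; see also \cite{KLT}.
Edmunds and R\'akosn\'ik \cite{ER} extended it to higher integer orders, for
test functions in a domain. For $0<s<1$, pointwise techniques were used in
\cite{ILTV}, and pointwise inequalities were proved by Dyda, Lehrb\"ack and
V\"ah\"akangas \cite{DLV} and studied further in \cite{IMV}. These are the
results closest in method to ours. The recent capacitary inequalities in
\cite{CFX} concern test functions and Sobolev or Gagliardo energies, in a
restricted range of orders. As far as we know, the only earlier proof of
\eqref{hardy} in the generality stated above is the original one.

We keep the idea of \cite{IV} that a polynomial approximating $f$ near $S$ is
small on $S$, by a telescoping argument, and hence small near $S$, by a Remez
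type inequality. We carry it out at a single point $x$, in the manner of
\cite{Haj,KM,DLV}. The outcome is that, almost everywhere near $S$,
\begin{equation}\label{pointwise_intro}
|f(x)|\le c\,\dist(x,S)^s\,\big(M(g^r)(x)\big)^{1/r}
\end{equation}
for some $r<p$, where $g$ is the function whose $L^p$ norm enters the
definition of $F^s_{pq}(\R^n)$. The maximal theorem then gives \eqref{hardy}.
The proof is simpler than that of \cite{IV} in three respects.
\begin{itemize}
\item[(i)] The scales are summed by one application of Fubini's theorem and a
geometric series. This replaces the Whitney decomposition, the porosity of $S$,
the covering and overlap arguments, and the discrete Hardy inequality. (An
exponent $r<p$ and a maximal function already appear in \cite[\S 3.1]{IV},
in the special case $s<1$, $q\le p$.)
\item[(ii)] We telescope the very averages that define the trace. So we need
neither polynomial projections nor the result from potential theory that
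$\Ha^d$ almost every point is a Lebesgue point.
\item[(iii)] The Remez type inequality, which \cite{IV} takes from \cite{BB},
is proved in a few lines in the form that is needed.
\end{itemize}

In \S\ref{prelim} we give the definitions and prove the inequality for
polynomials. Inequalities \eqref{pointwise_intro} and \eqref{hardy} are proved
in \S\ref{main_sect}. The remarks in \S\ref{further}, on which the proof does
not depend, show that the argument also covers thick sets and $p=1$.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We use the supremum norm on $\R^n$. The closed cube with centre $x$ and side
length $2t$ is $Q(x,t)$, and $\fint_Q$ is the Lebesgue average over $Q$. We
write $a\lesssim b$ if $a\le cb$ with a constant that depends on the fixed
parameters, but not on the functions, points, cubes or measures involved, and
not on $q$. Functions are real valued; in the complex case one treats the real
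and imaginary parts separately. The maximal operator
\[
Mh(x)=\sup_{t>0}\fint_{Q(x,t)}|h|\,dy
\]
is bounded on $L^a(\R^n)$ for every $a>1$, see \cite[Chapter I]{Stein}.

Let $\Pol_{k-1}$ be the space of polynomials of degree less than $k$. All norms
on this space are equivalent. Hence, by scaling, for every cube $Q$,
\begin{equation}\label{norms}
\sup_Q|P|\lesssim\fint_Q|P|\,dy,\qquad P\in\Pol_{k-1}.
\end{equation}

\subsection{Triebel--Lizorkin spaces}\label{spaces}

Let $s>0$, $1\le p<\infty$, $1\le q\le\infty$ and $k=[s]+1$. For
$f\in L^p(\R^n)$ and a cube $Q$, put
\[
\E_k(f,Q)=\min_{P\in\Pol_{k-1}}\fint_Q|f-P|\,dy,
\]
and let $P_Q$ be any polynomial attaining the minimum. Throughout, $g$ denotes
the function
\[
g(x)=\bigg(\int_0^1\big(t^{-s}\E_k(f,Q(x,t))\big)^q\,\frac{dt}{t}\bigg)^{1/q},
\]
with the supremum over $0<t\le1$ when $q=\infty$. The space $F^s_{pq}(\R^n)$ is
defined by the finiteness of
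\[
\|f\|_{F^s_{pq}(\R^n)}=\|f\|_{L^p(\R^n)}+\|g\|_{L^p(\R^n)}.
\]
This is the definition of \cite[\S 2.2]{IV}, which follows \cite{T89}. It may
also be stated with $L^u$ averages, $1\le u\le\min\{p,q\}$, or with a larger
$k$. The first change can only increase $g$, and the second has no effect on
our arguments.

Suppose that $y\in Q=Q(z,\rho)$ with $\rho\le1/4$. For $2\rho\le t\le4\rho$ we
have $Q\subset Q(y,t)$, and so $\E_k(f,Q)\le4^n\E_k(f,Q(y,t))$. Keeping only
these $t$ in the definition of $g(y)$, and noting that
$(\log2)^{1/q}\ge1/2$, we get
\begin{equation}\label{poincare}
\E_k(f,Q)\le2\cdot4^{n+s}\rho^s\inf_Q g.
\end{equation}
Nothing else about the relation between $f$ and $g$ will be used.

\subsection{$d$-sets and polynomials}

A nonempty closed set $S\subset\R^n$ is called a \emph{$d$-set} if, for some
$C>1$,
\[
C^{-1}t^d\le\Ha^d(S\cap Q(w,t))\le Ct^d,\qquad w\in S,\quad 0<t\le1.
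\]
We use such sets through the measures that they carry.

\begin{definition}
Fix $d>0$ and $A\ge1$. A Borel probability measure $\mu$ is \emph{admissible}
for the cube $Q(x,\rho)$ if it is supported in $Q(x,\rho/2)$ and
\begin{equation}\label{growth}
\mu(Q(y,t))\le A\,(t/\rho)^d,\qquad y\in\R^n,\quad t>0.
\end{equation}
\end{definition}

\begin{remark}\label{measure}
Let $S$ be a $d$-set, $0<\rho\le1/4$ and $w\in S\cap Q(x,\rho/4)$. Then the
normalized restriction $\mu$ of $\Ha^d$ to $S\cap Q(w,\rho/4)$ is admissible
for $Q(x,\rho)$, with $A=8^dC^2$. Indeed, \eqref{growth} is trivial if
$t>\rho$ or if $Q(y,t)$ misses $S$. Otherwise $Q(y,t)\subset Q(w',2t)$ for some
$w'\in S$, and $\mu(Q(y,t))\le C^2(2t)^d(\rho/4)^{-d}$.
\end{remark}

The next lemma is the only place where $d>n-1$ is needed. Inequalities of this
type are known \cite{BB}; see also \cite{JW} for the related Markov inequality
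on $d$-sets. Since the value of the constant is irrelevant to us, compactness
gives a quick proof.

\begin{lemma}\label{remez}
Let $d>n-1$. There is $c=c(n,d,k,A)$ such that, if $\mu$ is admissible for a
cube $Q$, then
\[
\sup_Q|P|\le c\int|P|\,d\mu,\qquad P\in\Pol_{k-1}.
\]
\end{lemma}

\begin{proof}
By translation and scaling we may take $Q=Q(0,1)$. Let $N(P)$ be the infimum of
$\int|P|\,d\mu$ over all measures admissible for $Q$. Then $N(aP)=|a|N(P)$ and
$|N(P)-N(P')|\le\sup_Q|P-P'|$. As the unit sphere of $\Pol_{k-1}$ is compact,
it suffices to show that $N(P)>0$ for each $P\ne0$.

Let $Z$ be the zero set of $P$. At a point of $Z$, a nonvanishing derivative of
$P$ of lowest order has the form $\partial_i\partial^\beta P$, where
$\partial^\beta P$ vanishes at that point. Thus $Z$ is covered by the smooth
hypersurfaces $\{\partial^\beta P=0,\ \nabla\partial^\beta P\ne0\}$,
$|\beta|<k$, and so $\Ha^d(Z)=0$. We can therefore cover $Z$ by the interiors
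of cubes $Q(y_i,t_i)$ with $A\sum_i t_i^d\le1/2$. The part $K$ of $Q$ left
uncovered is compact, and $\mu(K)\ge1/2$ for every admissible $\mu$, by
\eqref{growth}. Hence $N(P)\ge\frac12\min_K|P|>0$.
\end{proof}

\section{Hardy inequalities}\label{main_sect}

For a locally integrable function $f$ we write
\[
\bar f(z)=\lim_{t\to0+}\fint_{Q(z,t)}f\,dy
\]
wherever the limit exists. Lebesgue's theorem gives $\bar f=f$ almost
everywhere in $\R^n$. As in \cite{IV}, the trace $\Tr_Sf$ is the restriction of
$\bar f$ to $S$. Our aim is to prove the following.

\begin{theorem}[Ihnatsyeva--V\"ah\"akangas]\label{main}
Assume that $n-1<d<n$, $1<p<\infty$, $1\le q\le\infty$ and $s>(n-d)/p$, and
that $S\subset\R^n$ is a $d$-set. There is a constant $c=c(n,d,p,s,S)$ such
that
\[
\bigg(\int_{\R^n}\frac{|f(x)|^p}{\dist(x,S)^{sp}}\,dx\bigg)^{1/p}
\le c\,\|f\|_{F^s_{pq}(\R^n)}
\]
for all $f\in F^s_{pq}(\R^n)$ with $\Tr_Sf=0$ at $\Ha^d$ almost every point of
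$S$.
\end{theorem}

\subsection{A pointwise inequality}

Let $f\in F^s_{pq}(\R^n)$, and let $g$ and $P_Q$ be as in \S\ref{spaces}. We
start with a version of the standard telescoping estimate for local polynomial
approximations, compare \cite{DS,IV}.

\begin{lemma}\label{telescope}
Let $Q=Q(x,\rho)$ with $\rho\le1/4$. If $z\in Q(x,\rho/2)$ and $\bar f(z)$
exists, then
\[
|\bar f(z)-P_Q(z)|\lesssim
\rho^s\sum_{j=1}^\infty2^{-js}\inf_{Q(z,2^{-j}\rho)}g.
\]
\end{lemma}

\begin{proof}
Put $Q_0=Q$ and $Q_j=Q(z,2^{-j}\rho)$ for $j\ge1$. Each of these cubes lies in
its predecessor and has half its side length. Write $P_j=P_{Q_j}$ and
$e_j=\E_k(f,Q_j)$. By \eqref{norms},
\[
\sup_{Q_j}|P_j-P_{j-1}|\lesssim
\fint_{Q_j}\big(|f-P_j|+|f-P_{j-1}|\big)\,dy\le e_j+2^ne_{j-1}.
\]
Consequently, for every $m\ge1$,
\begin{equation}\label{chain}
\fint_{Q_m}|f-P_0|\,dy\le e_m+\sum_{j=1}^m\sup_{Q_j}|P_j-P_{j-1}|
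\lesssim\sum_{j=0}^\infty e_j.
\end{equation}
The average of $f-P_0$ over $Q_m$ tends to $\bar f(z)-P_Q(z)$ as $m\to\infty$.
It remains to estimate each $e_j$ by \eqref{poincare}, using
$\inf_{Q_0}g\le\inf_{Q_1}g$ for the term $j=0$.
\end{proof}

\begin{proposition}\label{pointwise}
Let $n-1<d\le n$, $1\le r\le p$ and $s>(n-d)/r$. Suppose that $\mu$ is
admissible for $Q=Q(x,\rho)$, where $\rho\le1/4$, and that $\bar f=0$ at $\mu$
almost every point. If $\bar f(x)$ exists, then
\[
|\bar f(x)|\le c\,\rho^s\big(M(g^r)(x)\big)^{1/r},\qquad c=c(n,d,s,r,A).
\]
\end{proposition}

\begin{proof}
Set $\lambda=(M(g^r)(x))^{1/r}$. The $j$th infimum in Lemma \ref{telescope} is
at most
\[
G_j(z)=\bigg(\fint_{Q(z,2^{-j}\rho)}g^r\,dy\bigg)^{1/r},
\]
and clearly $G_j(x)\le\lambda$. If $j\ge1$ and $z$ is in the support of $\mu$,
then $Q(z,2^{-j}\rho)\subset Q$. So Fubini's theorem and \eqref{growth} give
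\begin{equation}\label{fubini}
\int G_j^r\,d\mu=2^{jn}\fint_Qg(y)^r\,\mu\big(Q(y,2^{-j}\rho)\big)\,dy
\le A\,2^{j(n-d)}\lambda^r.
\end{equation}
By Lemma \ref{remez} and the vanishing of $\bar f$, we have
$|P_Q(x)|\lesssim\int|\bar f-P_Q|\,d\mu$. Now Lemma \ref{telescope}, H\"older's
inequality and \eqref{fubini} yield
\begin{equation}\label{final}
\begin{split}
|\bar f(x)|&\lesssim|\bar f(x)-P_Q(x)|+\int|\bar f-P_Q|\,d\mu\\
&\lesssim\rho^s\sum_{j=1}^\infty2^{-js}\bigg(G_j(x)+\int G_j\,d\mu\bigg)
\lesssim\rho^s\lambda\sum_{j=1}^\infty2^{-j(s-(n-d)/r)}.
\end{split}
\end{equation}
The last series converges because $s>(n-d)/r$.
\end{proof}

\subsection{The integral inequality}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r$ with $\max\{1,(n-d)/s\}<r<p$. Suppose that $0<\dist(x,S)\le1/16$ and
$\bar f(x)=f(x)$. Take $\rho=4\dist(x,S)$ and a point $w\in S$ nearest to $x$.
Proposition \ref{pointwise}, applied to the measure of Remark \ref{measure},
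gives \eqref{pointwise_intro} at $x$. Where $\dist(x,S)>1/16$, the weight
$\dist(x,S)^{-s}$ is at most $16^s$. Finally, $S$ has Lebesgue measure zero
since $d<n$. Thus
\[
\frac{|f(x)|}{\dist(x,S)^s}\lesssim|f(x)|+\big(M(g^r)(x)\big)^{1/r}
\qquad\text{for almost every }x\in\R^n.
\]
As $M$ is bounded on $L^{p/r}(\R^n)$, the $L^p$ norm of the right hand side is
at most a constant times $\|f\|_{L^p(\R^n)}+\|g\|_{L^p(\R^n)}$.
\end{proof}

\section{Further remarks}\label{further}

\begin{remark}[Existence of the trace]
The hypothesis of Theorem \ref{main} includes the existence of $\bar f$ at
$\Ha^d$ almost every point of $S$. This is known to be automatic, and our
estimates show it too. Let $r$ be as in the last proof, and let $\mu$ be the
measure of Remark \ref{measure} with $x=w\in S$ and $\rho=1/4$. Inequality
\eqref{fubini} does not depend on the vanishing of $\bar f$. Together with
\eqref{poincare}, it shows that $\sum_je_j<\infty$ for $\mu$ almost every $z$,
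in the notation of the proof of Lemma \ref{telescope}. Fix such a $z$, and
start the chain in \eqref{chain} from $Q_i$ instead of $Q_0$. Every small cube
$Q(z,t)$ lies in some $Q_m$ of comparable size, so
\[
\limsup_{t\to0+}\bigg|\fint_{Q(z,t)}f\,dy-P_i(z)\bigg|
\lesssim\sum_{j=i}^\infty e_j.
\]
The right hand side tends to zero as $i\to\infty$, and $\bar f(z)$ exists by
the Cauchy criterion.
\end{remark}

\begin{remark}[Thick sets]
Let $n-1<d\le n$. Theorem \ref{main} remains true, with the integral taken over
$\R^n\setminus S$, if the closed set $S$ is only \emph{$d$-thick} in the sense
of Rychkov \cite{Ry}, that is, if its Hausdorff content satisfies
\[
\Ha^d_\infty(S\cap Q(w,t))\ge C^{-1}t^d,\qquad w\in S,\quad0<t\le1.
\]
Such a set need not be porous. By Frostman's lemma \cite[Theorem 8.8]{Mat}, any
compact set $K$ supports a measure $\nu$ with $\nu(Q(y,t))\le t^d$ for all $y$
and $t$, and $\nu(K)\ge c(n,d)\Ha^d_\infty(K)$. For $K=S\cap Q(w,\rho/4)$, the
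measure $\nu/\nu(K)$ satisfies \eqref{growth} with $A=A(n,d,C)$ and vanishes on
$\Ha^d$ null sets. It can therefore take the place of the measure of Remark
\ref{measure}.
\end{remark}

\begin{remark}[The case $p=1$]
Theorem \ref{main} also holds for $p=1$ and $s>n-d$. Choose $(n-d)/s<r<1$.
Inserting $|P|\le|P|^r\sup_Q|P|^{1-r}$ into Lemma \ref{remez} gives
$\sup_Q|P|^r\le c\int|P|^r\,d\mu$. We use this, and the inequality
$(\sum a_j)^r\le\sum a_j^r$ for $a_j\ge0$ in place of H\"older's. Then
\eqref{final} becomes
\[
|\bar f(x)|^r\lesssim\rho^{sr}\sum_{j=1}^\infty2^{-jsr}
\bigg(G_j(x)^r+\int G_j^r\,d\mu\bigg)\lesssim\rho^{sr}\lambda^r,
\]
and the maximal theorem on $L^{1/r}(\R^n)$ finishes the proof as before.
\end{remark}

\end{document}
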